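\documentclass{amsart}
\usepackage{amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\cA}{\mathcal A}

\begin{document}
\title[The volume conjecture for a compact tetrahedron]{The volume conjecture for a compact hyperbolic tetrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Chen and Murakami that the quantum $6j$-symbol at $e^{2\pi i/r}$ grows at the rate given by the volume of the corresponding hyperbolic tetrahedron. The case left open was that of a compact tetrahedron. We also determine the asymptotics for the other nondegenerate colorings left open by Belletti and Yang. As an application, we prove the Kolpakov--Murakami conjecture for all polyhedra of finite volume whose combinatorial type is obtained from a tetrahedron by cutting off vertices.
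\end{abstract}
\maketitle

\section*{Introduction}
The asymptotics of the classical $6j$-symbol is governed by a Euclidean tetrahedron \cite{R}, and that of the quantum $6j$-symbol at $e^{\pi i/r}$ by a spherical one \cite{TW}. The volume of a hyperideal hyperbolic tetrahedron was obtained as a growth rate in \cite{C}. Chen and Murakami \cite[Conjecture 1]{CM} conjectured that, at $e^{2\pi i/r}$ with $r$ odd, the growth rate is the volume for every hyperbolic tetrahedron, and they treated tetrahedra with an ideal or ultra-ideal vertex; see also \cite{BDKY}. The most general result so far is that of Belletti and Yang \cite{BY}. They ask for the asymptotics of an arbitrary admissible sequence of colorings, and they find the growth rate when a diagonal cofactor of the Gram matrix is negative. In these cases the terms of the sum defining the symbol have a common sign. For a compact tetrahedron the sum begins with an alternating part, whose terms can be exponentially larger than the conjectured value.

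Theorem \ref{th:compact} below proves the conjecture for compact tetrahedra and gives the leading coefficient. Theorem \ref{th:other} treats the other colorings with positive diagonal cofactors and nonzero Gram determinant. Together with \cite{BY}, this answers Question 1.1 of that paper whenever the determinant and the diagonal cofactors do not vanish. Theorem \ref{th:poly} applies these results to the volume conjecture for polyhedra of Kolpakov and Murakami \cite{KM}; see also \cite{B}. It covers an infinite family of combinatorial types with no restriction on the angles. Other types, such as the cube, are not treated here.

The method comes from J.~Murakami's volume formula for a spherical tetrahedron \cite{M}. He observed that the relevant critical point of the dilogarithm potential lies in the unit disk, where all the dilogarithms have principal branches. The branch of the critical point equation can then be read off from the right-angled tetrahedron, and the critical value from the Schl\"afli formula. We follow this critical point to the boundary of the disk, where the tetrahedron becomes hyperbolic. The branch tells us on which arc of the circle it lies and where its paths of steepest descent end. This locates a contour along which the alternating part can be summed.

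\section{Asymptotic formulas}
\subsection{Formula for a compact tetrahedron}
Let $r\ge3$ be odd, and put
$$
h=\frac{2\pi}{r},\qquad [n]=\frac{\sin nh}{\sin h},\qquad [n]!=[1][2]\cdots[n].
$$
Number the faces of a tetrahedron from $1$ to $4$. A coloring $a$ assigns an integer $a_{ij}=a_{ji}\ge0$ to the edge common to the faces $i$ and $j$. Let $S_i$ be half the sum of the three colors $a_{jk}$ with $j,k\ne i$. Let $Q_1$, $Q_2$, $Q_3$ be half the sums of the four colors which remain after omitting $\{a_{12},a_{34}\}$, $\{a_{13},a_{24}\}$, $\{a_{14},a_{23}\}$ respectively. The coloring is \emph{admissible} if the $S_i$ are integers, $S_i\le r-2$, and $S_i\le Q_j$ for all $i$, $j$. Up to a factor of modulus one, its quantum $6j$-symbol is
\begin{equation}\label{eq:6j}
\langle a\rangle_r=
\left|\frac{\prod_{i,j}[Q_j-S_i]!}{\prod_i[S_i+1]!}\right|^{1/2}
\sum_{z=\max S_i}^{\min Q_j}
\frac{(-1)^z\,[z+1]!}{\prod_i[z-S_i]!\,\prod_j[Q_j-z]!}.
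\end{equation}
We consider sequences $a=a^{(r)}$ of admissible colorings for which the numbers
$$
\alpha^{(r)}_{ij}=(a_{ij}+1)\,h
$$
have limits $\alpha_{ij}$ as $r\to\infty$. The Gram matrix is $G=G(\alpha)=(\cos\alpha_{ij})$, where $\alpha_{ii}=0$, and its cofactors are denoted by $c_{ij}$. We put
$$
A_r=\frac{4\sqrt2\,\pi}{r^{3/2}\,|\det G(\alpha^{(r)})|^{1/4}}.
$$

\begin{theorem}\label{th:compact}
Suppose that the $\pi-\alpha_{ij}$ are the dihedral angles of a compact hyperbolic tetrahedron $T$. For large $r$, let $T_r$ be the compact tetrahedron with dihedral angles $\pi-\alpha^{(r)}_{ij}$. Then
$$
|\langle a\rangle_r|=A_r\,\exp\Big(\frac{r}{2\pi}\Vol(T_r)\Big)\big(1+O(r^{-1})\big).
$$
In particular, $\displaystyle\lim_{r\to\infty}\frac{2\pi}{r}\log|\langle a\rangle_r|=\Vol(T)$.
\end{theorem}

The constant in $A_r$ is four times the one in \cite[Theorem 2]{CM}. The latter corresponds to four ultra-ideal vertices, each of which contributes an extra factor $2$ to $[S_i+1]!$.

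\subsection{Formulas for the other colorings}
Define $\tau_1,\dots,\tau_4$ and $\eta_1,\eta_2,\eta_3$ from $\alpha$ in the way that the $S_i$ and $Q_j$ are defined from $a$, and put $\eta_0=\pi$. Then
\begin{equation}\label{eq:balance}
\sum_{j=0}^3\eta_j-\sum_{i=1}^4\tau_i=\pi .
\end{equation}
The twelve differences $\eta_j-\tau_i$ with $j\ge1$ are the numbers $(\alpha_{kl}+\alpha_{lm}-\alpha_{km})/2$. Let $\cA$ be the set of $\alpha\in(0,\pi)^6$ for which they are all positive, and let
$$
\cA_c=\{\alpha\in\cA\mid \tau_i<\pi\text{ for all }i\}.
$$
Both sets are convex. The points of $\cA_c$ are those $\alpha\in(0,\pi)^6$ for which all the $3\times3$ principal submatrices of $G$ are positive definite.

Let $\alpha\in\cA_c$. If $\det G<0$, then $G$ is the Gram matrix of the unit normals of four planes in $\mathbb H^3$, and these planes bound a compact tetrahedron $T(\alpha)$. Its dihedral angles are the $\pi-\alpha_{ij}$ when all the $c_{ij}$ are positive; see Subsection \ref{ss:gram}. If $\det G>0$, let $T(\alpha)$ be the spherical tetrahedron with edge lengths $\alpha_{ij}$, let $\varphi_{ij}$ be its exterior dihedral angles, and put
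$$
\Theta(\alpha)=\Vol(T(\alpha))+\frac12\sum_{i<j}\alpha_{ij}\,\varphi_{ij}.
$$

\begin{theorem}\label{th:other}
Suppose that $\alpha\in\cA_c$.
\begin{enumerate}
\item If $\det G<0$ and some $c_{ij}$ is negative, then
$$
|\langle a\rangle_r|=\frac{A_r}{2}\,\exp\Big(-\frac{r}{2\pi}\Vol\big(T(\alpha^{(r)})\big)\Big)\big(1+O(r^{-1})\big).
$$
\item If $\det G>0$, then
$$
|\langle a\rangle_r|=A_r\left(\Big|\cos\Big(\frac{r}{2\pi}\,\Theta(\alpha^{(r)})+\frac\pi4\Big)\Big|+O(r^{-1})\right).
$$
\end{enumerate}
\end{theorem}

Part (2) is the counterpart at $e^{2\pi i/r}$ of the formula of \cite{TW}.

\begin{remark}
The limit $\alpha$ of a general admissible sequence lies in $[0,2\pi]^6$. If some $c_{ii}$ is negative, the growth rate is given by \cite{BY}. Suppose that all the $c_{ii}$ are positive. For fixed $i$, the four nonnegative numbers $2\pi-\tau_i$ and $\tau_i-\alpha_{jk}$ $(j,k\neq i)$ have sum $2\pi$, and by \eqref{eq:cii} below one of them exceeds $\pi$. Hence each vertex meets either zero or two edges with $\alpha_{jk}>\pi$. Replacing $a_{jk}$ by $r-2-a_{jk}$ on such a set of edges does not change $|\langle a\rangle_r|$ by \cite[Appendix A]{DKY}. It does not change $G$ either, and it moves $\alpha$ into $\cA_c$. So Theorems \ref{th:compact} and \ref{th:other} apply whenever $\det G\ne0$.
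\end{remark}

\subsection{Formula for polyhedra}
Let $\Gamma$ be the $1$-skeleton of a simple polyhedron, and let $a$ be a coloring of its edges which is admissible at each vertex. We write $\langle\Gamma,a\rangle_r$ for the evaluation of this spin network \cite{KL}, divided by the square root of the value of the theta graph at each vertex. For a tetrahedron its modulus is $|\langle a\rangle_r|$. Kolpakov and Murakami \cite{KM} conjectured the following formula for all simple hyperbolic polyhedra.

\begin{theorem}\label{th:poly}
Let $P\subset\mathbb H^3$ be a convex polyhedron of finite volume whose combinatorial type is obtained from a tetrahedron by repeatedly cutting off a vertex. Let $\Gamma$ be its $1$-skeleton and $\theta_e$ its dihedral angles. For any admissible colorings with $2\pi a_e/r\to\pi-\theta_e$,
$$
\lim_{r\to\infty}\frac{2\pi}{r}\log|\langle\Gamma,a\rangle_r|=\Vol(P).
$$
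\end{theorem}

Hyperideal polyhedra of these types were treated, for a different evaluation, in \cite{CGV}. Theorem \ref{th:poly} includes tetrahedra with ideal vertices, without the additional inequality on the colors assumed in \cite[Theorem 1]{CM}. That inequality holds for large $r$ at an ultra-ideal vertex. Thus \cite[Conjecture 1]{CM} holds in all cases.

\section{Proofs of the asymptotic formulas}
\subsection{Identities for the Gram matrix}\label{ss:gram}
If $2s=x+y+z$, then
\begin{multline}\label{eq:heron}
1-\cos^2x-\cos^2y-\cos^2z+2\cos x\cos y\cos z\\
=4\sin s\,\sin(s-x)\sin(s-y)\sin(s-z).
\end{multline}
In particular,
\begin{equation}\label{eq:cii}
c_{ii}=4\sin\tau_i\prod_{j<k,\ j,k\ne i}\sin(\tau_i-\alpha_{jk}).
\end{equation}

Let $\alpha\in\cA_c$ and $\det G<0$. Then $G$ is the Gram matrix of a basis $e_1,\dots,e_4$ of $\mathbb R^{3,1}$. Define $p_i$ by $\langle p_i,e_j\rangle=-\delta_{ij}$. Since $\langle p_i,p_j\rangle=c_{ij}/\det G$, the $p_i$ are timelike, and they represent the vertices of $T(\alpha)$. Put $\epsilon_i=1$ if $p_i$ is future directed and $\epsilon_i=-1$ otherwise. The sign of $c_{ij}$ is $\epsilon_i\epsilon_j$, and the outward normals of $T(\alpha)$ are the $\epsilon_ie_i$. So the dihedral angle at the edge $ij$ is $\pi-\alpha_{ij}$ if $\epsilon_i=\epsilon_j$, and $\alpha_{ij}$ otherwise. The length $l_{12}$ of the edge $12$ satisfies
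\begin{equation}\label{eq:schlafli}
\cosh l_{12}=\frac{|c_{34}|}{\sqrt{c_{33}\,c_{44}}},\qquad
\frac{\partial\Vol(T(\alpha))}{\partial\alpha_{12}}=\epsilon_1\epsilon_2\,\frac{l_{12}}2 ,
\end{equation}
where the second equality is the Schl\"afli formula \cite{Mi}.

For $\alpha\in\cA$ we put
$$
\Pi_\tau(\xi)=\prod_{i=1}^4 2\sin(\xi-\tau_i),\qquad
\Pi_\eta(\xi)=\prod_{j=0}^3 2\sin(\eta_j-\xi),\qquad
N=\Pi_\tau+\Pi_\eta .
$$
Let $w=e^{2i\xi}$. The terms in $w^{\pm2}$ cancel by \eqref{eq:balance}, and $N=q_0w+q_1+q_2w^{-1}$ with
\begin{gather*}
q_1=4(\sin\alpha_{12}\sin\alpha_{34}+\sin\alpha_{13}\sin\alpha_{24}+\sin\alpha_{14}\sin\alpha_{23})>0,\\
q_2=\overline{q_0}=e^{i(\tau_1+\dots+\tau_4)}\Big(\sum_{j=0}^3e^{-2i\eta_j}-\sum_{k=1}^4e^{-2i\tau_k}\Big).
\end{gather*}
These are the coefficients of the quadratic equation in \cite{M}, and we shall use the identity \cite[(2.1)]{M}
\begin{equation}\label{eq:disc}
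q_1^2-4q_0q_2=16\det G .
\end{equation}
At a zero of $N$ we have $N'=2i(2q_0w+q_1)$, and so $N'^{\,2}=-64\det G$. If $\det G<0$, then $N$ has two real zeros modulo $\pi$, at which $N'$ has opposite signs.

\begin{lemma}\label{lem:gram}
Let $\alpha\in\cA$ with no $\tau_i$ equal to $\pi$, and let $N(\xi)=0$. Put
\begin{gather*}
\lambda=\frac{\sin(\xi-\tau_3)\sin(\xi-\tau_4)}{\sin(\eta_2-\xi)\sin(\eta_3-\xi)},\qquad
\delta=\frac18\,N'(\xi)\sin\alpha_{12},\\
k_0=4\prod_{j=0,1}\ \prod_{i=3,4}\sin(\eta_j-\tau_i),\qquad
k_2=4\prod_{j=2,3}\ \prod_{i=1,2}\sin(\eta_j-\tau_i).
\end{gather*}
Then $k_2\lambda=c_{34}+\delta$ and $k_0k_2=c_{33}c_{44}=c_{34}^2-\delta^2$.
\end{lemma}
\begin{proof}
The functions $\Pi_\tau$ and $\Pi_\eta$ have no common zero, so $\lambda$ is defined. The equality $k_0k_2=c_{33}c_{44}$ follows from \eqref{eq:cii}. Write $x=\alpha_{12}$, $y=\alpha_{34}$, $\psi=2\xi-\eta_1$, and introduce the vectors $\mathbf c(\psi)=(\cos\psi,\cos(\psi-x))$,
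$$
\mathbf b_1=\big(\cos\eta_1,\ \cos(\tau_3-\tau_4)\big),\qquad
\mathbf b_2=\big(\cos(\tau_1-\tau_2),\ \cos(\eta_2-\eta_3)\big).
$$
Since $\tau_3+\tau_4=\eta_1+x$, $\tau_1+\tau_2=\eta_1+y$ and $\eta_2+\eta_3=\eta_1+x+y$, we have
\begin{align*}
\mathbf m_1&:=\mathbf b_1-\mathbf c(\psi)=2\big(-\sin(\eta_0-\xi)\sin(\eta_1-\xi),\ \sin(\xi-\tau_3)\sin(\xi-\tau_4)\big),\\
\mathbf m_2&:=\mathbf b_2-\mathbf c(\psi-y)=2\big(\sin(\xi-\tau_1)\sin(\xi-\tau_2),\ \sin(\eta_2-\xi)\sin(\eta_3-\xi)\big).
\end{align*}
Hence $\det(\mathbf m_1,\mathbf m_2)=-N/4$ identically, and $\mathbf m_1=\lambda\mathbf m_2$ at the given zero.

Let $\beta$ be the symmetric bilinear form of $X^2+Y^2-2XY\cos x$. Put $\mathbf b=\mathbf b_1-t\mathbf b_2$ and $\mathbf e=\mathbf c(\psi)-t\,\mathbf c(\psi-y)$. The addition formulas give, for any vector $\mathbf m$,
$$
\beta(\mathbf e,\mathbf e)=(1-2t\cos y+t^2)\sin^2x,\qquad
\beta(\mathbf m,\mathbf e)=\sin x\,\det(\mathbf m,\partial_\psi\mathbf e).
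$$
With $g_{ij}=\cos\alpha_{ij}$, they also give
$$
\beta(\mathbf b_1,\mathbf b_2)=g_{13}g_{14}+g_{23}g_{24}-g_{12}(g_{13}g_{24}+g_{14}g_{23})=c_{34}+\sin^2x\cos y .
$$
Using \eqref{eq:heron} for the two outer coefficients, we obtain
$$
E(t):=\beta(\mathbf m_1-t\mathbf m_2,\ \mathbf b+\mathbf e)=\beta(\mathbf b,\mathbf b)-\beta(\mathbf e,\mathbf e)=k_0-2c_{34}t+k_2t^2 .
$$
At $t=\lambda$ we have $\mathbf b=\mathbf e$, so $E(\lambda)=0$ and $E'(\lambda)=-2\sin x\det(\mathbf m_2,\partial_\psi\mathbf e)$. Differentiating $\det(\mathbf m_1-t\mathbf m_2,\mathbf m_2)=-N/4$ with respect to $\psi$ shows that the last determinant is $-N'/8$. Thus $k_2\lambda-c_{34}=\delta$, and $E(\lambda)=0$ gives $\delta^2=c_{34}^2-k_0k_2$.
\end{proof}

\subsection{The potential function and its critical values}
Let
$$
\Lambda(x)=-\int_0^x\log(2\sin t)\,dt
$$
be the branch on $D=\mathbb C\setminus\big((-\infty,0]\cup[\pi,\infty)\big)$ which is real on $(0,\pi)$. For $\Imag x>0$,
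\begin{equation}\label{eq:Li}
\Lambda(x)=\frac1{2i}\Li(e^{2ix})+\frac i2\Big(x^2-\pi x+\frac{\pi^2}6\Big),
\end{equation}
with the principal branch of $\Li$. The real part of $\Lambda$ is continuous on $\mathbb C$, and on $\mathbb R$ it is the Lobachevsky function, which is odd and has period $\pi$. For $\alpha\in\cA_c$ and $\Imag\xi>0$, we define
$$
U(\xi)=\sum_{i=1}^4\Lambda(\xi-\tau_i)+\sum_{j=0}^3\Lambda(\eta_j-\xi)-\frac12\sum_{i=1}^4\sum_{j=0}^3\Lambda(\eta_j-\tau_i)+\pi i\,\xi ,
$$
and extend it to the real axis by continuity. We write $U=u+iv$. For real $\xi$, the expression of $u$ by Lobachevsky functions makes sense for all $\alpha\in\cA$. By \eqref{eq:balance} and \eqref{eq:Li},
\begin{equation}\label{eq:dU}
U'(\xi)=-2\pi i+\sum_{j=0}^3\log(1-e^{-2i\eta_j}w)-\sum_{k=1}^4\log(1-e^{-2i\tau_k}w),
\end{equation}
with principal logarithms. Hence $U(\xi)+2\pi i\xi$ is bounded and has period $\pi$. We also have $e^{U'}=-\Pi_\eta/\Pi_\tau$. Therefore every critical point of $U$ is a zero of $N$, and
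\begin{equation}\label{eq:hess}
U''\,\Pi_\eta=N'\qquad\text{at a zero of }N .
\end{equation}

Rename the $\tau_i$ and $\eta_j$ in the order
$$
t_4\le t_3\le t_2\le t_1<s_1\le s_2\le s_3\le s_4<t_4+\pi,
$$
where the $t_m$ are the $\tau_i$ and the $s_m$ are the $\eta_j$. Put
$$
I_-=(t_2,t_1),\quad I_0=(t_1,s_1),\quad I_+=(s_1,s_2),\quad J=(s_4-\pi,\ t_4+\pi).
$$
The interval $J$ is longer than $\pi$. For $\xi\in J$, let $n(\xi)$ be the number of negative terms among the eight numbers $\xi-\tau_i$, $\eta_j-\xi$. Away from the $t_m$ and $s_m$, the definition of $U$ gives
\begin{equation}\label{eq:slope}
v'(\xi)=\pi\big(1-n(\xi)\big)\qquad(\xi\in J).
\end{equation}

\begin{lemma}\label{lem:crit}
Let $\alpha\in\cA_c$. If $\det G>0$, then $U$ has exactly one critical point modulo $\pi$. It is not real, and $N'=8i\sqrt{\det G}$ there. If $\det G<0$, then $U$ has exactly two critical points modulo $\pi$, and they lie both in $I_-$ or both in $I_+$. In this case all the $c_{ij}$ are positive if and only if they lie in $I_+$ and $s_1=\pi$.
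\end{lemma}
\begin{proof}
We extend the argument of \cite[Lemma 2.3]{M}. Put
$$
w_\pm=\frac{-2q_2}{q_1+4\sqrt{\det G}},
$$
where the square root is nonnegative for $\det G\ge0$ and is $\pm i\sqrt{-\det G}$ otherwise. These functions are continuous on $\cA_c$. By \eqref{eq:disc}, they are the roots of $q_0w^2+q_1w+q_2$ in the closed unit disk, and they lie in the open disk exactly when $\det G>0$. They avoid the singularities of \eqref{eq:dU}, since $\Pi_\tau$ and $\Pi_\eta$ have no common zero. So the value of \eqref{eq:dU} at $w_\pm$ is a continuous function from $\cA_c$ to $2\pi i\mathbb Z$. When all $\alpha_{ij}=\pi/2$, we have $\tau_i=3\pi/4$, $\eta_j=\pi$, $w_\pm=(1-i)/2$, and this value is
$$
-2\pi i+4\log\frac{1+i}2-4\log\frac{1-i}2=0 .
$$
Hence it is always $0$. In particular $w_\pm\neq0$, and $w_\pm$ give critical points of $U$.

Let $\det G<0$. By \eqref{eq:slope}, $n=1$ at a critical point in $J$, so both critical points lie in $I_-\cup I_+$. They are simple, and $u'$ tends to $+\infty$ at both ends of $I_-$ and to $-\infty$ at both ends of $I_+$. Hence they lie in the same interval. In Lemma \ref{lem:gram} we have $k_2>0$ and $|\delta|<|c_{34}|$, so $c_{34}$ has the sign of $\lambda$, and similarly for the other edges. Exactly one of the eight sines in $\Pi_\tau\Pi_\eta$ is negative at the critical points. The only one which occurs in none of the six ratios $\lambda$ is $\sin(\eta_0-\xi)$. This proves the last assertion.
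\end{proof}

For $\alpha\in\cA$ with $\det G<0$, let $\xi^*$ be the real zero of $N$ modulo $\pi$ with $N'(\xi^*)>0$, and put
$$
W(\alpha)=u(\xi^*).
$$
This is a continuous function of $\alpha$. The variable $\alpha_{12}$ occurs in $\tau_3,\tau_4,\eta_2,\eta_3$ with coefficient $1/2$. Hence Lemma \ref{lem:gram} gives, at a critical point,
\begin{equation}\label{eq:dalpha}
\exp\Big(4\,\frac{\partial U}{\partial\alpha_{12}}\Big)=\frac{k_2}{k_0}\,\lambda^2=\frac{c_{34}+\delta}{c_{34}-\delta}.
\end{equation}
The same computation for the real function $u$ shows that, whenever no $\tau_i$ equals $\pi$,
\begin{equation}\label{eq:dW}
\frac{\partial W}{\partial\alpha_{12}}=\frac14\log\left|\frac{c_{34}+\sqrt{-\det G}\,\sin\alpha_{12}}{c_{34}-\sqrt{-\det G}\,\sin\alpha_{12}}\right| .
\end{equation}

The next proposition is a form of the volume formulas of \cite{MY}, \cite{M} and \cite{BY}. We prove it because the signs matter.

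\begin{prop}\label{prop:values}
Let $\alpha\in\cA_c$. If $\det G>0$, the critical value of $U$ is $i\,\Theta(\alpha)$ modulo $2\pi^2i$. If $\det G<0$, the two critical values of $u$ are $\pm\Vol(T(\alpha))$, and $W(\alpha)=\epsilon_1\epsilon_2\epsilon_3\epsilon_4\Vol(T(\alpha))$.
\end{prop}
\begin{proof}
The part of $\cA_c$ with $\det G>0$ is connected, since the positive definite matrices form a convex set. There $\cos\varphi_{12}=c_{34}/\sqrt{c_{33}c_{44}}$, and the right-hand side of \eqref{eq:dalpha} is $e^{2i\varphi_{12}}$. When all $\alpha_{ij}=\pi/2$, the critical point is $\frac{7\pi}8+\frac i4\log2$. By \eqref{eq:Li} and $\Imag\Li(\frac{1+i}2)=\Imag\Li(i)-\frac\pi8\log2$, we find at this point
$$
\frac{\partial U}{\partial\alpha_{12}}=\frac{\pi i}4=\frac{i\varphi_{12}}2,\qquad U=\frac{7\pi^2i}8=i\,\Theta .
$$
By continuity $\partial U/\partial\alpha_{jk}=i\varphi_{jk}/2$ everywhere. The Schl\"afli formula gives $\partial\Theta/\partial\alpha_{jk}=\varphi_{jk}/2$, and the first assertion follows.

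Let $\det G<0$. By \eqref{eq:dalpha} and \eqref{eq:schlafli}, the derivative of the critical value of $u$ with respect to $\alpha_{12}$ is $\pm\epsilon_3\epsilon_4l_{12}/2$, where $\pm$ is the sign of $N'$. So this critical value differs from $\pm\epsilon_1\epsilon_2\epsilon_3\epsilon_4\Vol(T(\alpha))$ by a locally constant function. Shrink $T(\alpha)$ to an interior point by homotheties of the Klein model. The volume tends to $0$, and $\alpha$ tends to a point of $\cA_c$ at which $G$ is positive semidefinite. This point is a limit of points with $\det G>0$, where the critical value of $u$ is $0$. Since $w_\pm$ are continuous, the constant is $0$.
\end{proof}

\subsection{Paths of steepest descent}
Let $\alpha\in\cA_c$ and $\det G\ne0$. If $\det G>0$, let $\xi_0$ be a critical point of $U$. If $\det G<0$, let $\xi_0\in I_\pm$ be the critical point at which $u|_{\mathbb R}$ has a local minimum, so that $u(\xi_0)=-\Vol(T(\alpha))$.

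\begin{lemma}\label{lem:path}
After translating $\xi_0$ by a multiple of $\pi$ if it is not real, there is a path $\gamma$ in the closed upper half plane with the following properties.
\begin{enumerate}
\item It contains $\xi_0$, it is a path of steepest descent of $u$ near $\xi_0$, and $u<u(\xi_0)$ at its other points.
\item It meets $\mathbb R$ only at its ends $x_-,x_+\in J$, which differ from the $t_m$ and $s_m$.
\item If $\xi_0\in I_-$ then $x_-=\xi_0$, and otherwise $x_-<t_2$. If $\xi_0\in I_+$ then $x_+=\xi_0$, and otherwise $x_+>s_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first describe $v$ on $\mathbb R$. It satisfies $v(\xi+\pi)=v(\xi)-2\pi^2$. By \eqref{eq:slope}, it increases on $I_0$ from $v_-=v(t_1)$ to $v_+=v_-+\pi(s_1-t_1)$, it equals $v_\pm$ on $I_\pm$, and it strictly decreases outside the translates of these three intervals. By \eqref{eq:balance}, the positive numbers $s_m-t_m$ have sum $\pi$. Hence
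$$
v(s_4-\pi)-v_-=\pi\sum_{m=2}^4(\pi-s_4+t_m)>\pi(s_1-t_1).
$$
Since also $v(t_1-\pi)=v_-+2\pi^2>v_+$, we have $v>v_+$ to the left of $J$. Likewise $v<v_-$ to the right of $J$. So
\begin{equation}\label{eq:window}
\xi\in\mathbb R,\quad v_-\le v(\xi)\le v_+\quad\Longrightarrow\quad \xi\in J .
\end{equation}

Follow a descending gradient line of $u$ from $\xi_0$ into the open upper half plane. There are two of them if $\xi_0$ is not real, and one, leaving vertically, if it is real. Along such a line $v$ is constant. The line is bounded because $U+2\pi i\xi$ is bounded, and there is no nonreal critical point with $u<u(\xi_0)$. So it accumulates only on $\mathbb R$, on a level set of $u$. Since $u|_{\mathbb R}$ is piecewise strictly monotone, it converges to a real point.

This end is not in $I_0$, because $\partial u/\partial(\Imag\xi)=-\pi$ there and the flow points away from $\mathbb R$. Together, the descending lines form an arc with two real ends. The function $v$ is not constant on the real segment between them, for otherwise the maximum principle would make it constant in the enclosed region. In particular the ends are distinct.

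If $\xi_0\in I_+$, then $v=v_+$ on the arc. The other end lies in $J\setminus I_0$ by \eqref{eq:window}. It is not in $[s_1,t_4+\pi)$, on which $v$ is monotone, nor in $[t_2,t_1]$, on which $v=v_-$. Hence it lies to the left of $t_2$. The case $\xi_0\in I_-$ is symmetric.

Let $\xi_0$ be nonreal. A value outside $[v_-,v_+]+2\pi^2\mathbb Z$ is taken by $v|_{\mathbb R}$ only once, so after a translation $v(\xi_0)\in[v_-,v_+]$. As before, one end lies in $(s_4-\pi,t_1]$ and the other in $[s_1,t_4+\pi)$. There is no real critical point, so $u$ increases on $I_-$ and decreases on $I_+$. We can therefore prolong the arc, just above the real axis, beyond $t_2$ and $s_2$ while keeping $u<u(\xi_0)$.

In each case a small change near the ends other than $\xi_0$ gives a piecewise smooth path satisfying (2).
\end{proof}

\subsection{Proof of the formulas for the $6j$-symbol}
We interpolate the factorials by a version of the double sine function, defined so that its estimates follow from Stirling's formula. For $|\Real x|<\pi$, put $\sigma(x)=\int_0^x\log(\sin t/t)\,dt$ and
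$$
\phi(x)=\frac{\pi}{2h}\int_{-\infty}^\infty\frac{\sigma(x+iht)}{\cosh^2\pi t}\,dt,\qquad
\Phi(x)=\frac{(2h)^{x/h}}{\sqrt{2\pi}}\ \Gamma\Big(\frac xh+\frac12\Big)\,e^{\phi(x)} .
$$
The function $\phi$ is odd, and $\phi=\sigma/h+O(h)$ on compact sets. The residue theorem for $\sigma(x+hs)/\sin^2\pi s$ on $|\Real s|\le1/2$ gives $\phi(x+h/2)-\phi(x-h/2)=\sigma'(x)$. Therefore
\begin{equation}\label{eq:funct}
\Phi\Big(x+\frac h2\Big)=2\sin x\ \Phi\Big(x-\frac h2\Big),\qquad
\frac1{\Phi(x)}=2\cos\frac{\pi x}h\ \Phi(-x).
\end{equation}
The first equation extends $\Phi$ to all nonreal $x$. Uniformly on compact subsets of $D$,
\begin{equation}\label{eq:stirling}
\Phi(x)=e^{-\Lambda(x)/h}\big(1+O(h)\big).
\end{equation}
This is Stirling's formula in the strip, and it extends to the other points by \eqref{eq:funct} and the midpoint rule.

Put $\{n\}!=\prod_{k=1}^n2\sin kh$ and $c=\Phi(h/2)=\sqrt{h/\pi}\,(1+O(h))$. By \eqref{eq:funct},
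\begin{equation}\label{eq:fact}
\{n\}!=\frac{\Phi\big((n+\frac12)h\big)}{c}\quad\Big(n<\frac{r-1}2\Big),\qquad
\{n\}!=\frac{c'}{\Phi\big(\pi-(n+\frac12)h\big)}\quad(n<r),
\end{equation}
with $c'$ independent of $n$. Comparing the two for $nh$ near $\pi/2$ gives $cc'=1+O(h)$. From \eqref{eq:fact} and Stirling's formula we also get the familiar estimate
\begin{equation}\label{eq:rough}
h\log|\{n\}!|=-\Real\Lambda(nh)+O(h\log r),
\end{equation}
uniformly for $nh$ in a compact subset of $[0,2\pi)$.

Now suppose that the limit of $\alpha^{(r)}$ lies in $\cA_c$ and has $\det G\neq0$. In the rest of this subsection, $\tau_i$, $\eta_j$, $U$, $N$ and $G$ are formed from $\alpha^{(r)}$. Thus $\tau_i=(S_i+\frac32)h$ and $\eta_j=(Q_j+2)h$ for $j\ge1$. The path of Lemma \ref{lem:path} for the limit serves for all large $r$ after an adjustment in a small disk around $\xi_0$, and so all the estimates below are uniform. Put
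$$
F(\xi)=\frac{\prod_{i=1}^4\prod_{j=0}^3\Phi(\eta_j-\tau_i)^{1/2}}{\prod_{i=1}^4\Phi(\xi-\tau_i)\,\prod_{j=0}^3\Phi(\eta_j-\xi+\frac h2)} .
$$
Substitute \eqref{eq:fact} into \eqref{eq:6j} with $\xi=(z+2)h$, using the second formula for $[z+1]!$ and $[S_i+1]!$. The constants combine to $2\sin h\cdot c/c'$, and so
\begin{equation}\label{eq:sum}
|\langle a\rangle_r|=\frac{2h^2}{\pi}\big(1+O(h)\big)\,|\Sigma|,\qquad
\Sigma=\sum_z(-1)^zF\big((z+2)h\big).
\end{equation}
The function $F$ is holomorphic off the real axis and, for large $r$, near any given compact subset of $J$. There it is real on $\mathbb R$ and vanishes at the points of $h\mathbb Z$ outside the range of summation. Let $\gamma$ be a path in the upper half plane from $x_-$ to $x_+$, with $x_-<x_+$ in $J$, and let $\bar\gamma$ be its mirror image. Then
\begin{equation}\label{eq:contour}
\frac1{2ih}\oint_{\bar\gamma-\gamma}\frac{F(\xi)}{\sin(\pi\xi/h)}\,d\xi
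\end{equation}
is the part of $\Sigma$ with $x_-<\xi<x_+$. On compact subsets of the open upper half plane, \eqref{eq:stirling} gives
\begin{equation}\label{eq:upper}
\frac{F(\xi)}{\sin(\pi\xi/h)}=-2i\,\frac{e^{U(\xi)/h}}{\sqrt{\Pi_\eta(\xi)}}\big(1+O(h)\big).
\end{equation}

Near a point of $J$ other than the $t_m$ and $s_m$, we apply the second formula of \eqref{eq:funct} to each factor of $F$ with a negative argument, and then \eqref{eq:stirling}. The cosine which appears is
\begin{equation}\label{eq:cos}
\pm\sin\frac{\pi\xi}h\quad\text{for }\tau_1,\dots,\tau_4,\eta_1,\eta_2,\eta_3,\qquad
\pm\cos\frac{\pi\xi}h\quad\text{for }\eta_0 .
\end{equation}
The second case uses that $r$ is odd. To the left of $t_1$ and to the right of $s_2$ there is a factor of the first kind, and it cancels the denominator in \eqref{eq:contour}. So the integrand is $O(e^{u/h})$ up to the real axis near such a point. On compact subsets of $I_\pm$ exactly one cosine $C(\xi)$ from \eqref{eq:cos} appears, and
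\begin{equation}\label{eq:real}
F(\xi)=2\,C(\xi)\,\frac{e^{u(\xi)/h}}{\sqrt{|\Pi_\eta(\xi)|}}\big(1+O(h)\big).
\end{equation}
This remains true in a complex neighborhood if $u$ and $|\Pi_\eta|$ are continued analytically from $I_\pm$. By \eqref{eq:hess}, the Gaussian integral at each critical point has modulus
\begin{equation}\label{eq:B}
B=\sqrt{\frac{2\pi h}{|U''\,\Pi_\eta|}}=\frac{\sqrt{\pi h}}{2\,|\det G|^{1/4}},
\qquad\text{and}\qquad A_r=\frac{2h^2}\pi\cdot\frac{2B}h .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:compact}]
All the $c_{ij}$ are positive. By Lemma \ref{lem:crit}, the critical points lie in $I_+=(\pi,s_2)$, and $s_2=\min(\eta_1,\eta_2,\eta_3)$ is the upper end of the range of summation. On this interval $u$ decreases to $u(\xi_0)=-\Vol(T_r)$, increases to $u(\xi^*)=\Vol(T_r)$, and then decreases.

Take the path $\gamma$ of Lemma \ref{lem:path}. Change it in a small disk around $\xi_0$, on which $u<0$, so that it comes down vertically to a point $x_+\in h(\mathbb Z+\frac12)$. On this vertical segment $|\cot(\pi\xi/h)|\le1$. Hence the integrand of \eqref{eq:contour} is $O(e^{u/h})$ along the whole path, on which $u$ is negative. So the part of $\Sigma$ with $\xi<x_+$, which contains all the alternating terms, tends to $0$ exponentially.

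In the other part, the terms outside a neighborhood of $\xi^*$ are exponentially smaller than $e^{u(\xi^*)/h}$ by \eqref{eq:rough}. Near $\xi^*$ we use \eqref{eq:real}. There $(-1)^zC(\xi)=\pm1$ with a sign independent of $z$, so Laplace's method gives
$$
|\Sigma|=\frac{2B}h\,e^{\Vol(T_r)/h}\big(1+O(h)\big).
$$
The theorem follows from \eqref{eq:sum} and \eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:other}]
Take $\gamma$ from Lemma \ref{lem:path}. In case (1), Lemma \ref{lem:crit} shows that either $\xi_0<t_1$ or $\xi_0>\eta_j$ for some $j\ge1$. So \eqref{eq:contour} is the whole of $\Sigma$, and $C(\xi)=\pm\sin(\pi\xi/h)$ near $\xi_0$. The closed contour crosses the real axis vertically at $\xi_0$, which is the only maximum of the exponent on it. By \eqref{eq:real} and the saddle point method,
$$
|\Sigma|=\frac Bh\,e^{u(\xi_0)/h}\big(1+O(h)\big),\qquad u(\xi_0)=-\Vol\big(T(\alpha^{(r)})\big).
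$$
In case (2), \eqref{eq:contour} is again the whole of $\Sigma$, and its two halves are complex conjugate. At $\xi_0$ we have $u=0$ and $-U''\Pi_\eta=-8i\sqrt{\det G}$. Hence \eqref{eq:upper} gives
$$
\Sigma=\pm\frac{2B}h\Big(\Real\big(e^{U(\xi_0)/h+\pi i/4}\big)+O(h)\Big).
$$
The ambiguity $2\pi^2i$ in Proposition \ref{prop:values} affects only the sign, since $2\pi^2/h=\pi r$. Both formulas now follow from \eqref{eq:sum} and \eqref{eq:B}.
\end{proof}

\subsection{Proof of the formula for polyhedra}
Three face planes of a compact polyhedron may meet at infinity or beyond it, so we also need the points of $\cA\setminus\cA_c$. The first half of the following proof is the argument of \cite{C}, \cite{CM} and \cite{BY}. The second half deals with the cancellation at an ideal vertex.

\begin{prop}\label{prop:noncompact}
If the limit $\alpha$ lies in $\cA\setminus\cA_c$ and $\det G<0$, then $h\log|\langle a\rangle_r|\to W(\alpha)$.
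\end{prop}
\begin{proof}
We may assume that $\tau_4\ge\pi$ is the largest of the $\tau_i$. The range of $\xi=(z+2)h$ tends to $K=[\tau_4,\min(\eta_1,\eta_2,\eta_3)]\subset[\pi,2\pi)$. Let $b_z$ be the $z$-th term of \eqref{eq:6j}, including the prefactor. By \eqref{eq:rough}, $h\log|b_z|=u(\xi)+o(1)$ uniformly, and the terms with $\xi>\pi$ have a common sign. In the interior of $K$,
$$
u''=-\big(\cot(\xi-\tau_4)+\cot(2\pi-\xi)\big)-\sum_{j=1}^3\big(\cot(\xi-\tau_j)+\cot(\eta_j-\xi)\big)<0,
$$
and $u'\to-\infty$ at the right end. Moreover $\Pi_\eta<0<\Pi_\tau$ and $N=\Pi_\tau(1-e^{u'})$ there. If $u$ has its maximum in the interior of $K$, this point is therefore $\xi^*$. The terms with $\xi\le\pi$ are then exponentially smaller than the largest term, and the assertion follows.

Otherwise the maximum is at $\tau_4$ and $u'$ is finite there. This forces $\tau_4=\pi$ and $\tau_1,\tau_2,\tau_3<\pi$. Then $f(x)=u(\pi+x)-u(\pi)$ is analytic near $0$, with $f''(0)<0$. We have $N(\pi)=0$, and this zero is simple. Hence $\zeta_0=f'(0)$ is negative and $\xi^*=\pi$.

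Put $\nu=r/2-S_4-2$, so that $\nu h\to0$. Separating the two gamma functions which belong to $\tau_4$ and $\eta_0$ in \eqref{eq:fact}, we get for small $kh$
$$
b_{S_4+k}=b_{S_4}\,(-1)^k\binom{\nu}{k}\,e^{f_r(kh)/h}.
$$
Here the $f_r$ are holomorphic in a fixed disk about $0$, real on the real axis, and converge uniformly to $f$. Fix a small $\varepsilon>0$. The terms with $kh\ge\varepsilon$ are exponentially smaller than $b_{S_4}$. By the binomial series, the sum of the others is $b_{S_4}$ times
\begin{equation}\label{eq:binomial}
\frac1{2\pi i}\int_{\zeta_0-\pi i}^{\zeta_0+\pi i}(1-e^{\zeta})^{\nu}\,g(\zeta)\,d\zeta,
\qquad g(\zeta)=\sum_{x\in h\mathbb Z,\ |x|<\varepsilon}e^{(f_r(x)-\zeta x)/h}.
\end{equation}

The function $f(x)-\zeta_0x$ has the nondegenerate maximum $0$ at $x=0$. For $\zeta$ near the path of integration, the Abel--Plana formula on a thin rectangle around $[-\varepsilon,\varepsilon]$ replaces $g(\zeta)$ by $h^{-1}\int_{-\varepsilon}^{\varepsilon}e^{(f_r(x)-\zeta x)/h}dx$. The error is exponentially small, because $|\Imag\zeta|$ stays away from $2\pi$. On the path, away from $\zeta_0$, a small imaginary shift of $x$ shows that $g$ is exponentially small. Near $\zeta_0$, the saddle point method gives $g=h^{-1/2}e^{f_r^*/h}$. The functions $f^*_r$ are holomorphic, real on the real axis, and converge to the Legendre transform $f^*$ of $f$, for which
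$$
f^*(\zeta_0)=(f^*)'(\zeta_0)=0,\qquad (f^*)''(\zeta_0)=-1/f''(0)>0 .
$$
The exponent $f_r^*+\nu h\log(1-e^\zeta)$ in \eqref{eq:binomial} also converges to $f^*$. So it has a nondegenerate real saddle point tending to $\zeta_0$, and a second application of the method shows that \eqref{eq:binomial} is $e^{o(1)/h}$. Since $h\log|b_{S_4}|\to u(\pi)=W(\alpha)$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:poly}]
Call a set of four mutually adjacent faces of $P$ a \emph{block}. The six edges between its faces carry colors $a^X$ and angles $\alpha^X=(\pi-\theta_e)$, where $X$ denotes the block. The outward unit normals $e_i\in\mathbb R^{3,1}$ of the faces span a cone over the dual polytope $P^*$. Removing a trivalent vertex of $P^*$ cuts off a simplex, and by repeating this we see that the blocks are the simplices of a triangulation of $P^*$. In particular $\det G(\alpha^X)<0$.

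Consider three mutually adjacent faces. If their planes meet in $\mathbb H^3$, their Gram matrix is positive definite. Otherwise they cut out a triangle with angles $\theta_e$ on a horosphere or on a common perpendicular plane, and these angles have sum at most $\pi$. In both cases the three numbers $\pi-\theta_e$ satisfy the strict triangle inequalities. Thus $\alpha^X\in\cA$. The three edges separate $\Gamma$, so the sum of their colors is even. Hence $a^X$ is admissible for large $r$. The formula which contracts a triangle of a spin network to a vertex \cite{KL} now gives, as in \cite{CGV},
$$
|\langle\Gamma,a\rangle_r|=\prod_X|\langle a^X\rangle_r| .
$$

Suppose that $\alpha^X\in\cA_c$. A point of the edge $12$ of $P$ is a future directed vector and a nonnegative combination of $p_3$ and $p_4$, and similarly for the other edges. So at most one $\epsilon_i$ is $-1$. By Theorem \ref{th:compact}, Theorem \ref{th:other} (1) and Proposition \ref{prop:values}, we have $h\log|\langle a^X\rangle_r|\to W(\alpha^X)$. The same holds for the other blocks by Proposition \ref{prop:noncompact}. It remains to show that
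\begin{equation}\label{eq:add}
\sum_XW(\alpha^X)=\Vol(P).
\end{equation}

Assume first that $P$ is compact and that no $\tau_i$ of any block equals $\pi$. Let $e$ be the edge common to the faces $1$ and $2$, let $\alpha_e=\pi-\theta_e$, and let $l_e$ be its length. The blocks containing both faces are arranged around an edge of $P^*$. They are $\{1,2,f_{m-1},f_m\}$ for $m=1,\dots,k$, where $f_0$ and $f_k$ are the faces at the ends of $e$.

Choose coordinates on the plane $\{e_1,e_2\}^\perp$ in which the inner product is $-(xy'+x'y)$ and $e$ consists of the points $(\exp t,\exp(-t))/\sqrt2$, $0\le t\le l_e$, with $t=0$ on $f_k$. Let $(x_m,y_m)$ be the projection of the normal of $f_m$. Up to positive factors,
$$
(x_0,y_0)=\big(\exp l_e,\,-\exp(-l_e)\big),\qquad (x_k,y_k)=(-1,1).
$$
So $x_0y_k>x_ky_0$. Since $P^*$ is convex, the vectors $(x_m,y_m)$ turn in one direction through a total angle less than $\pi$, and hence $x_{m-1}y_m>x_my_{m-1}$. For the $m$-th block we therefore have
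$$
c_{34}=(x_{m-1}y_m+x_my_{m-1})\sin^2\alpha_e,\qquad
\sqrt{-\det G}=(x_{m-1}y_m-x_my_{m-1})\sin\alpha_e .
$$
By \eqref{eq:dW},
$$
\frac{\partial}{\partial\alpha_e}\sum_XW(\alpha^X)
=\frac14\sum_{m=1}^k\log\left|\frac{x_{m-1}\,y_m}{x_m\,y_{m-1}}\right|
=\frac14\log\left|\frac{x_0\,y_k}{x_k\,y_0}\right|=\frac{l_e}2 .
$$
By the Schl\"afli formula, the two sides of \eqref{eq:add} have the same differential at such a polyhedron.

For a general $P$, center the Klein model at a generic interior point, so that any three mutually adjacent face planes meet at a point of the affine space. Consider the polyhedra $tP$ for $0<t\le1$. They are compact for $t<1$, and each of these intersection points lies on the unit sphere for at most one $t$. The difference of the two sides of \eqref{eq:add} is continuous in $t$, and its derivative vanishes except at finitely many points. So it is constant. For small $t$ every $\alpha^X$ lies in $\cA_c$, and $|W(\alpha^X)|$ is the volume of a tetrahedron which shrinks to a point as $t\to0$. Both sides tend to $0$, and \eqref{eq:add} follows.
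\end{proof}

\end{document}
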